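\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\BB{\mathbb B}
\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
\newcommand\cM{\mathcal M}
\newcommand\cR{\mathcal R}
\newcommand\cT{\mathcal T}
\newcommand\Teich{\mathrm{Teich}}
\newcommand\MCG{\mathrm{MCG}}
\newcommand\Id{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Jac}{Jac}

\title[The Weil-Petersson flow is Bernoulli]{A short proof that the Weil-Petersson geodesic flow is Bernoulli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burns, Masur and Wilkinson showed that the Weil-Petersson geodesic flow is ergodic and Bernoulli, with finite positive entropy. We give a short proof of their theorem that uses neither Pesin theory nor asymptotic expansions of the metric.
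\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the ergodic theory of Weil-Petersson geodesics in moduli space. We show that their ergodicity and the Bernoulli property follow, by elementary arguments with Jacobi fields, from convexity, the integrability of the reciprocal of the systole, and a crude polynomial bound on the curvature and its first derivative.

Fix a surface $S$ of genus $g$ with $n$ punctures, where $3g+n\geq 4$. Write $\cT=\Teich(S)$ for its Teichm\"uller space and $\MCG$ for its mapping class group. The Weil-Petersson (WP) metric on $\cT$ is $\MCG$-invariant, so its geodesic flow $\varphi_t$ descends to $\cM^1(S)=T^1\cT/\MCG$. There it preserves the Liouville measure $m$, which is finite and which we normalize to have mass one. The curvature is negative, but the theorems of Hopf \cite{Hopf} and Anosov \cite{Anosov} do not apply, because the metric is incomplete and its curvature is unbounded.

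Topological transitivity of the flow is due to Pollicott, Weiss and Wolpert \cite{PWW} for moduli spaces of real dimension two, and to Brock, Masur and Minsky \cite{BMM} in general. Pollicott and Weiss \cite{PW} proved ergodicity for incomplete surfaces modelled on the two-dimensional case. The general result is the main theorem of \cite{BMW}.

\begin{mainthm}[Burns, Masur and Wilkinson]\label{t=main}
Whenever $3g+n\geq4$, the WP geodesic flow on $(\cM^1(S),m)$ is ergodic, its entropy is positive and finite, and its time-one map is isomorphic to a Bernoulli shift on finitely many symbols.
\end{mainthm}

The only earlier proof we know is that of \cite{BMW}; see \cite{Matheus} for an exposition. It obtains absolutely continuous stable and unstable laminations from the version of Pesin theory for singular maps due to Katok and Strelcyn \cite{KS}. For this it needs polynomial bounds on two derivatives of the flow, on two derivatives of the curvature, on the injectivity radius, and on the exponential map of the Sasaki metric. The bound on the first derivative of the flow depends on Wolpert's sharp expansions of the WP connection and curvature. The Bernoulli property is then obtained by extending a theorem on contact flows \cite{KB} to the singular setting.

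Of these bounds we keep only the one on $R$ and $\nabla R$, and we construct no invariant manifolds. Call a ray \emph{tame} if the time averages of the reciprocal of the systole are bounded along it. Almost every ray is tame, by Birkhoff's theorem. The proof has four steps.
\begin{enumerate}
\item A scalar differential inequality shows that segments ending far out on a tame ray approach that ray exponentially fast.
\item Let $\Theta(p,q)$ be the volume density at $q$ in polar coordinates about $p$. A Wronskian identity gives $\Theta(p,q)\asymp\Theta(o,p)\Theta(o,q)$ as $p$ and $q$ recede along different tame rays from a point $o$. It follows that Liouville measure is equivalent to a product measure in one global system of coordinates.
\item In these coordinates the Hopf argument is an application of Fubini's theorem. It shows that itineraries have trivial tails. A small random shift in time upgrades this to the very weak Bernoulli property.
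\item The entropy is finite because a segment is determined by its endpoints, and a typical segment has only exponentially many places to end.
\end{enumerate}

Several ideas come from earlier work. From \cite{BMW} we take the plan of isolating an abstract criterion, the use of convexity and recurrence to obtain contraction, and the method of bounding $\nabla R$ by Cauchy estimates, which in turn comes from McMullen \cite{McM}. Step (1) is a quantitative form of the asymptoticity and visibility theorems for recurrent rays in \cite{BMM}. Proving absolute continuity by approximation with maps of bounded Jacobian is the method of Anosov and Sinai \cite{Anosov,AS}; for complete manifolds of pinched curvature see \cite[Chapter 7]{PPS}. The variational formula in Step (2) is familiar from the theory of Sturm-Liouville determinants \cite{GY}. Step (3) uses Otal's cross ratio \cite{Otal} much as Babillot \cite{Babillot} does to prove mixing, and Ledrappier's idea \cite{Ledrappier} of deducing a Bernoulli condition from absolute continuity between past and future. It replaces the matching construction of Ornstein and Weiss \cite{OW}. Step (4) is a covering argument in the style of Katok \cite{Katok}. Hamenst\"adt \cite{Ham} has obtained finiteness of the entropy from a much finer comparison with the Teichm\"uller metric.

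Sections \ref{s=teich} and \ref{s=flow} contain background. Section \ref{s=criterion} carries out the first three steps for a general class of incomplete manifolds. Section \ref{s=wp} checks that the WP metric belongs to this class, and Section \ref{s=entropy} bounds the entropy. No result of \cite{BMW} is assumed. That paper also proves Pesin's entropy formula and the smoothness of almost every horosphere; these are not part of Theorem \ref{t=main}, and we do not treat them.

\subsection*{An illustration: the punctured torus}
When $(g,n)=(1,1)$, the space $\cT$ is the upper half plane. At large height $y$ the systole is comparable to $1/y$, the WP area element to $y^{-3}dx\,dy$, and the distance to the cusp to $y^{-1/2}$. The reciprocal of the systole is integrable because $\int^\infty y^{-2}\,dy<\infty$. A tame ray is one whose average height in moduli space is bounded. It can approach the cusp only at a polynomial rate, which is too slow to interfere with exponential contraction.

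\section{Background on Teichm\"uller space and the WP metric}\label{s=teich}

We write $a\asymp b$ when $a/b$ is bounded above and below by positive constants.

\subsection{The two metrics}
For $X\in\cT$, the cotangent space $T_X^*\cT$ is the space $Q(X)$ of holomorphic quadratic differentials on $X$ with at worst simple poles at the punctures. Let $|\phi|$ be the pointwise hyperbolic norm of $\phi\in Q(X)$, and let $\|\phi\|_p$ be its $L^p$ norm with respect to hyperbolic area. The norms $\|\cdot\|_{\Teich}$ and $\|\cdot\|_{WP}$ on $T_X\cT$ are dual to $\|\cdot\|_1$ and $\|\cdot\|_2$. The group $\MCG$ acts properly discontinuously and preserves both. Let $\ell(X)$ be the smaller of $1$ and the length of the shortest closed geodesic on $X$.

Besides the collar lemma, we use the following classical facts; \cite{Buser,WolBook} are general references.

\begin{theorem}\label{t=classical}\leavevmode
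\begin{enumerate}
\item The WP metric is a smooth K\"ahler metric of negative sectional curvature \cite{Tromba,Wol86}. Any two points of $\cT$ are joined by exactly one WP geodesic \cite{Wol87}.
\item In the Fenchel-Nielsen coordinates of any pants decomposition, WP volume is a constant multiple of $\prod_i d\ell_i\,d\tau_i$. Here the Dehn twist about the $i$th curve adds $\ell_i$ to $\tau_i$ \cite{Wol85}.
\item \textup{(Bers)} There is $L_0=L_0(S)$ such that each $X$ has a pants decomposition by geodesics of length at most $L_0$.
\item \textup{(Mumford)} For $r>0$, the set $\{\ell\geq r\}$ is compact modulo $\MCG$.
\item \textup{(Wolpert)} A $K$-quasiconformal map changes the length of each closed geodesic by a factor of at most $K$. Hence $\log\ell$ is $2$-Lipschitz for the Teichm\"uller distance $d_{\Teich}$.
\end{enumerate}
\end{theorem}

\subsection{Quasifuchsian space}
Simultaneous uniformization of $(X,Y)\in\cT\times\Teich(\overline S)$ gives a projective structure $\sigma(X,Y)$ on $X$. Two projective structures on $X$ differ by a quadratic differential. Fix $Y_0\in\Teich(\overline S)$ and put
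$$\theta(X,Y)=\sigma(X,Y)-\sigma(X,Y_0)\in T^*_X\cT.$$

\begin{theorem}[see {\cite[\S2, Theorem 2.2 and Theorem 7.1]{McM}}]\label{t=qf}\leavevmode
\begin{enumerate}
\item For each $X_0\in\cT$, the Bers embedding maps $\cT$ biholomorphically onto a domain in a complex normed space and sends $X_0$ to $0$. The domain contains the ball of radius $1/2$ about $0$ and lies in the ball of radius $3/2$. Its Kobayashi metric is the Teichm\"uller metric.
\item The covector $\theta(X,Y)$ depends holomorphically on $(X,Y)$, and $\|\theta(X,Y)\|_\infty\leq3$. The exterior derivative of the $1$-form $X\mapsto i\theta(X,\overline X)$ is the WP K\"ahler form.
\end{enumerate}
\end{theorem}

The last assertion is McMullen's. The others go back to Ahlfors, Bers, Nehari, Royden and Weill.

\section{Background on geodesics and Jacobi fields}\label{s=flow}

Let $M$ be a smooth Riemannian manifold of dimension at least $2$ and negative sectional curvature, in which any two points $x,y$ are joined by exactly one geodesic segment $[x,y]$. We do not assume completeness. Geodesics have unit speed, $[x,y]$ is oriented from $x$ to $y$, and a \emph{ray} is a geodesic defined on $[0,\infty)$. We write $\gamma_v$ for the geodesic with initial vector $v$, so that $\varphi_tv=\dot\gamma_v(t)$. The Liouville measure $\mu$ on $T^1M$ is preserved by $v\mapsto-v$, and by $\varphi_t$ wherever it is defined.

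\subsection{Convexity}
The norm of a Jacobi field is convex, so there are no conjugate points. The map $(x,w)\mapsto(x,\exp_xw)$ is therefore a diffeomorphism from its domain onto $M\times M$. As in the complete case, it follows that geodesics minimize length and that $d(\gamma_1(t),\gamma_2(t))$ is convex in $t$ for any two geodesics. It also follows that the segments with endpoints in a given compact set have compact union.

\subsection{Spheres and volume densities}
For $x\neq z$, let $U_z(x)$ be the Hessian of $d(z,\cdot)$ at $x$, restricted to the tangent space of the sphere about $z$. It is symmetric, and $U_z(x)\geq 1/d(x,z)$ by comparison with Euclidean space. Define $\Theta$ by writing the volume element in polar coordinates $z=\gamma_\xi(r)$ about $x$:
$$dz=\Theta(x,z)\,d\xi\,dr,\qquad \xi\in T^1_xM.$$

Let $\gamma\colon[0,L]\to M$ run from $x$ to $z$, and let $e_0=\dot\gamma,e_1,e_2,\dots$ be a parallel orthonormal frame along it. The Jacobi equation for perpendicular fields is $J''+\cR J=0$, where $\cR_{ij}=\langle R(e_i,e_0)e_0,e_j\rangle$ for $i,j\geq1$.

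\begin{lemma}\label{l=wronskian}
The function $\Theta$ is symmetric, and for $y$ interior to $[x,z]$,
\begin{equation}\label{e=split}
\Theta(x,z)=\Theta(x,y)\,\Theta(y,z)\det\big(U_x(y)+U_z(y)\big).
\end{equation}
If the segment and its frame depend smoothly on a parameter $s$, with $L$ fixed, then
\begin{equation}\label{e=vary}
|\partial_s\log\Theta(x,z)|\leq \dim M\int_0^L t\,\|\partial_s\cR(t)\|\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ and $Z$ be the matrix solutions of the Jacobi equation with $A(0)=0$, $A'(0)=\Id$, $Z(L)=0$ and $Z'(L)=-\Id$. At $y=\gamma(t)$ we have
$$\det A=\Theta(x,y),\quad \det Z=\Theta(z,y),\quad A'=U_xA,\quad Z'=-U_zZ.$$
The Wronskian $Z^\top A'-Z'^\top A$ is constant. Evaluating it at $L$, $0$ and $t$ gives
\begin{equation}\label{e=wronskian}
A(L)=Z(0)^\top=Z(t)^\top(U_x+U_z)A(t).
\end{equation}
Taking determinants proves the symmetry and \eqref{e=split}.

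The matrix $V=\partial_sA$ solves $V''+\cR V=-(\partial_s\cR)A$ with $V(0)=V'(0)=0$. Integrating the derivative of $Z^\top V'-Z'^\top V$ gives $V(L)=-\int_0^LZ^\top(\partial_s\cR)A\,dt$. By \eqref{e=wronskian},
$$\partial_s\log\Theta(x,z)=\tr\big(A(L)^{-1}V(L)\big)=-\int_0^L\tr\big((U_x+U_z)^{-1}\partial_s\cR\big)\,dt.$$
Since $U_x+U_z\geq1/t$ at $\gamma(t)$, this proves \eqref{e=vary}.
\end{proof}

The right side of \eqref{e=vary} does not involve the growth of Jacobi fields. This is why we need no bound on the derivative of the flow.

\section{A general criterion for the Bernoulli property}\label{s=criterion}

Let $M$ be a smooth negatively curved manifold of dimension at least $2$. Let $\Gamma$ be a properly discontinuous group of isometries of $M$, possibly with torsion. We make three assumptions.
\begin{itemize}
\item[I.] \emph{Convexity.} Any two points of $M$ are joined by exactly one geodesic.
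\item[II.] \emph{Integrability.} There is a $\Gamma$-invariant $1$-Lipschitz function $\rho\colon M\to(0,1]$ such that $\{\rho\geq r\}$ is compact modulo $\Gamma$ for every $r>0$, and $\int_{M/\Gamma}\rho^{-2}<\infty$.
\item[III.] \emph{Polynomial curvature.} For some $\beta>0$ we have $\|R\|+\|\nabla R\|=O(\rho^{-\beta})$.
\end{itemize}
By II the volume of $M/\Gamma$ is finite. Let $m$ be the normalized Liouville measure on $T^1M/\Gamma$.

\begin{theorem}\label{t=criterion}
Assume I--III. Then almost every geodesic is defined for all time, and the map $\varphi_1$ of $(T^1M/\Gamma,m)$ is isomorphic to a Bernoulli shift with entropy in $(0,\infty]$. In particular the flow is ergodic.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Tame geodesics}
Let $C\geq1$. A segment or ray $\gamma$, parametrized from time $0$, is \emph{$C$-tame} if
$$\int_0^t\rho(\gamma(s))^{-2}\,ds\leq Ct\quad\text{for every $t$ in its domain.}$$
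It is \emph{tame} if this holds for some $C$. A geodesic made of two consecutive $C$-tame pieces is $C$-tame. Adding or deleting an initial segment does not affect the tameness of a ray. Let $\Lambda$ be the set of $v\in T^1M$ such that $v$ and $-v$ are both initial vectors of tame rays. It is a Borel set, invariant under $\Gamma$ and the flow.

\begin{lemma}\label{l=complete}
For every $x\in M$ the closed ball of radius $\rho(x)/2$ about $x$ is compact. The set $\Lambda$ has full measure.
\end{lemma}

\begin{proof}
Let $\tau(v)$ be the forward lifetime of $\gamma_v$, and suppose it is finite. By cocompactness, lifetimes are bounded below over each set $\{\rho\geq r\}$. Hence $\rho(\gamma_v(t))\to0$ as $t\to\tau$, and the Lipschitz property gives $\rho(\gamma_v(t))\leq\tau-t$. Taking $t=0$ proves the first assertion. We also see that $\int_0^\tau\rho(\gamma_v(t))^{-2}dt=\infty$. But invariance of the measure gives, for every $T$,
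$$\int\!\!\int_0^{\min(\tau(v),T)}\rho(\gamma_v(t))^{-2}\,dt\,dm(v)\leq T\int\rho^{-2}\,dm<\infty.$$
So $\tau=\infty$ almost everywhere. Now apply Birkhoff's theorem to $\rho^{-2}$.
\end{proof}

\begin{lemma}\label{l=tame}\leavevmode
\begin{enumerate}
\item For $0<r\leq1$ there is $\kappa(r)>0$ such that, if $\rho(x)\geq r$, then $U_z(x)\geq\kappa(r)$ for all $z\neq x$, and $U_z(x)\leq1/\kappa(r)$ whenever $d(x,z)\geq1$.
\item If $\gamma$ is $C$-tame, then $\rho(\gamma(t))^{-1}\leq C(1+t)$. Moreover there are $c_1=c_1(C)>0$ and a bounded measurable function $k\geq0$ such that
$$U_z(\gamma(t))\geq k(t)\ \text{ for all }z\neq\gamma(t),\qquad\int_0^tk\geq c_1t.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ball of radius $r/2$ about $x$ lies in $\{\rho\geq r/2\}$. By cocompactness, the sectional curvatures there lie in an interval $[-b^2,-a^2]$ with $0<a\leq b$. Apply Riccati comparison to the part of $[z,x]$ in this ball. It gives $U_z(x)\geq a\tanh(ar/2)$, and also $U_z(x)\leq b\coth(br/2)$ if $d(x,z)\geq r/2$.

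(2) We have $\rho(\gamma(0))^{-2}\leq C$ and $|(1/\rho)'|\leq\rho^{-2}$ along $\gamma$, which gives the first bound. Let $k(t)=\kappa((2C)^{-1/2})$ when $\rho(\gamma(t))^{-2}\leq2C$, and $k(t)=0$ otherwise. By Markov's inequality the first case holds on at least half of each interval $[0,t]$.
\end{proof}

We shall use the following consequence. If the initial vectors of $C$-tame segments converge to $v$ and their lengths tend to infinity, then $v$ is the initial vector of a $C$-tame ray. Indeed, the defining inequality passes to the limit for as long as $\gamma_v$ exists, and it prevents $\rho$ from tending to $0$ in finite time.

\subsection{Contraction}

\begin{proposition}[Exponential contraction]\label{p=contract}
Given $C\geq1$ and $0<\delta\leq\pi$, there are $c,t_0>0$ with the following property. Let $\gamma$ be a $C$-tame ray, and let $y\neq\gamma(0)$ be a point such that $[\gamma(0),y]$ makes an angle of at least $\delta$ with $\gamma$. Put $h(t)=d(y,\gamma(t))$. Then for $t_0\leq t\leq T$:
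\begin{enumerate}
\item $0\leq1-h'(t)\leq e^{-ct}$;
\item if $\alpha$ is the segment $[y,\gamma(T)]$, parametrized to end at time $T$, then $\alpha(t)$ is defined and
$$d(\alpha(t),\gamma(t))\leq e^{-ct}\leq\tfrac12\rho(\gamma(t)).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Constants in this proof depend only on $C$ and $\delta$. The ray misses $y$, so $h$ is smooth and convex, and $h'\geq-\cos\delta>-1$. The component of $\dot\gamma$ tangent to the sphere about $y$ has length $\sqrt{1-h'^2}$. Lemma \ref{l=tame}(2) therefore gives
$$h''\geq k\,(1-h'^2).$$
For $f=(1-h')/(1+h')$ this reads $f'\leq-2kf$. So $f=O(e^{-2c_1t})$, and
$$1-h'\leq2f=O(e^{-2c_1t}),\qquad\sqrt{1-h'^2}\leq2\sqrt f=O(e^{-c_1t}).$$

Take $t_0$ so large that $h$ increases on $[t_0,\infty)$. Project the path $\gamma[t,T]$ radially inward to the sphere of radius $h(t)$ about $y$. The projection removes the radial part of the velocity. It does not lengthen the tangential part, because Jacobi fields vanishing at $y$ have increasing norm. The projected path thus has length at most $\int_t^T\sqrt{1-h'^2}=O(e^{-c_1t})$. It joins $\gamma(t)$ to $\alpha(t^*)$, where
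$$t^*=T-h(T)+h(t)=t+\int_t^T(1-h')=t+O(e^{-2c_1t}).$$
The segment $\alpha$ begins at time $T-h(T)\leq\int_0^\infty(1-h')=O(1)$. So for large $t_0$ the point $\alpha(t)$ is defined and lies within $O(e^{-c_1t})$ of $\gamma(t)$. Take $c=c_1/2$ and enlarge $t_0$ to absorb the constants. The last inequality in (2) holds for large $t_0$ by Lemma \ref{l=tame}(2).
\end{proof}

If $y$ ranges over a compact set $K$, the angle hypothesis holds with $\delta=\pi/2$ once a fixed initial segment of $\gamma$ is deleted. To see this, take $D>\max_Kd(\gamma(0),\cdot)$. Then $h(0)<D<h(2D)$, so $h'(2D)>0$ by convexity.

\begin{corollary}\label{c=stable}
Let $\gamma$ be a tame ray and let $K\subset M$ be compact. There is $C'$ such that $[y,\gamma(T)]$ is $C'$-tame for all $y\in K$ and $T\geq0$.
\end{corollary}

\begin{proof}
Parametrize $\alpha=[y,\gamma(T)]$ to end at time $T$. By the proposition and the preceding remark, there is $t_1$, independent of $y$ and $T$, such that $d(\alpha(t),\gamma(t))\leq\rho(\gamma(t))/2$ for $t_1\leq t\leq T$. On this piece $\rho(\alpha(t))^{-2}\leq4\rho(\gamma(t))^{-2}$, so the piece is uniformly tame. The rest of $\alpha$ joins $K$ to a compact ball about $\gamma(t_1)$. It therefore lies in a fixed compact set, on which $\rho^{-2}$ is bounded. The segments with $T\leq t_1$ also lie in a fixed compact set.
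\end{proof}

\subsection{Distortion}

\begin{proposition}[Bounded distortion]\label{p=distort}
If $[x,z]$ is $C$-tame and has length $L\geq1$, then the gradient of $\log\Theta(\cdot,z)$ at $x$ is bounded in terms of $C$ alone.
\end{proposition}

\begin{proof}
The derivative in the direction pointing away from $z$ is $\tr U_z(x)$, which is bounded by Lemma \ref{l=tame}.

Now take a unit vector at $x$ perpendicular to $\gamma=[x,z]$, and extend it to a Jacobi field $J$ with $J(L)=0$. Then $J'=-U_zJ$, so Lemma \ref{l=tame}(2) gives $\|J(t)\|\leq e^{-c_1t}$. Convexity of $\|J\|$ gives
$$\|J'(L)\|\leq\|J(L-1)\|=O(e^{-c_1L}).$$

Rotate $T_zM$ in the plane of $\dot\gamma(L)$ and $J'(L)$, at angular speed $\|J'(L)\|$. This moves $\gamma$ through segments $\gamma_s$ of length $L$ ending at $z$, with variation field $J$. Apply the same rotation to the frame $(e_i)$ at $z$, and extend the frame by parallel transport along each $\gamma_s$. At $s=0$ we have $D_tD_se_i=R(\dot\gamma,J)e_i$. By III and Lemma \ref{l=tame}(2), $\|R\|+\|\nabla R\|=O((1+t)^\beta)$ at $\gamma(t)$. Hence
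$$\|D_se_i(t)\|\leq\|J'(L)\|+\int_t^L\|R\|\,\|J\|=O\big((1+t)^\beta e^{-c_1t}\big).$$
Differentiating the formula for $\cR_{ij}$ now gives
$$|\partial_s\cR_{ij}(t)|\leq\|\nabla R\|\,\|J\|+4\|R\|\max_l\|D_se_l\|=O\big((1+t)^{2\beta}e^{-c_1t}\big).$$
So the integral in \eqref{e=vary} is bounded independently of $L$.
\end{proof}

This is the only use of assumption III.

\begin{corollary}\label{c=tripod}
Fix $o\in M$ and two tame rays. Let $p$ tend to infinity along one ray and $q$ along the other, in such a way that $[p,q]$ always meets a fixed compact set. Then $\Theta(p,q)\asymp\Theta(o,p)\,\Theta(o,q)$.
\end{corollary}

\begin{proof}
Choose $x\in[p,q]$ in the compact set. By \eqref{e=split} and Lemma \ref{l=tame}(1), $\Theta(p,q)\asymp\Theta(x,p)\Theta(x,q)$. The segments $[o,x]$ lie in a compact set. By Corollary \ref{c=stable} and Proposition \ref{p=distort}, the gradients of $\log\Theta(\cdot,p)$ and $\log\Theta(\cdot,q)$ are uniformly bounded there. Integrate them along $[o,x]$.
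\end{proof}

\subsection{Product structure of the Liouville measure}

By Fubini's theorem we can fix $o\in M$ such that almost every vector in the sphere $\Sigma=T^1_oM$ belongs to $\Lambda$. Let $\Omega$ be the set of $(\xi,\eta)\in\Sigma^2$ such that $-\xi$ and $\eta$ are the initial vectors of two distinct tame rays. It has full measure in $\Sigma^2$. On $\Omega$ define
$$B(\xi,\eta)=\lim_{r,s\to\infty}\Big(r+s-d\big(\gamma_\xi(-r),\gamma_\eta(s)\big)\Big).$$
The expression in parentheses is nonnegative and nondecreasing in $r$ and $s$. For $r,s\geq t_0$, Proposition \ref{p=contract}(1) bounds its partial derivatives by $e^{-cr}$ and $e^{-cs}$. So the limit is finite, and it has the following properties.
\begin{itemize}
\item[(B1)] $B$ is continuous on the set where both rays are $C$-tame and their angle is at least $\delta$, because the convergence is uniform there.
\item[(B2)] $B(\xi,\xi)=0$, and $B(\xi,\eta)>0$ for $\xi\neq\eta$, because a broken geodesic does not minimize length.
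\end{itemize}

Say that $v\in\Lambda$ has \emph{coordinates} $(\xi,\eta,t)\in\Omega\times\RR$ if, for some $t'\in\RR$,
\begin{equation}\label{e=coords}
\begin{aligned}
d(\gamma_v(u),\gamma_\eta(u+t))&\to0\quad\text{exponentially as }u\to+\infty,\\
d(\gamma_v(u),\gamma_\xi(u+t'))&\to0\quad\text{exponentially as }u\to-\infty.
\end{aligned}
\end{equation}
Since $d(\gamma_v(-u),\gamma_v(u))=2u$, we must have
$$t'=t-B(\xi,\eta).$$
By convexity of the distance between geodesics, a vector has at most one triple of coordinates, and a triple belongs to at most one vector. The flow acts by translation of $t$.

\begin{proposition}[Product structure]\label{p=product}
The coordinates define a Borel bijection $\Lambda\to\Omega\times\RR$. It carries $\mu$ to a measure with the same null sets as $d\xi\,d\eta\,dt$.
\end{proposition}

We first record how absolute continuity passes to a limit.

\begin{lemma}\label{l=fatou}
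Let $H_T$ be a sequence of diffeomorphisms between open subsets of two manifolds with smooth volumes. Suppose that for every $y$ in a Borel set $Y$, the points $H_T(y)$ are eventually defined and converge to a point $H(y)$, and that $\liminf\Jac H_T(y)>0$. Then the preimage of a null set under $H|_Y$ is null.
\end{lemma}

\begin{proof}
If $V$ is open and $H(y)\in V$, then $H_T(y)\in V$ for large $T$. Fatou's lemma gives
$$\int_{Y\cap H^{-1}V}\liminf\Jac H_T\leq\liminf\int_{H_T^{-1}V}\Jac H_T\leq\operatorname{vol}(V).$$
A null set lies in open sets of arbitrarily small volume.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p=product}]
Fix a large integer $T$. A segment $[p,q]$ with $p,q\neq o$, together with a tangent vector $v$ at an interior point, can be described in two ways:
$$p=\gamma_v(-T-a)=\gamma_\xi(-T-r),\qquad q=\gamma_v(T+b)=\gamma_\eta(T+s).$$
Here $\xi,\eta\in\Sigma$, and $a,b,r,s$ all exceed $-T$. Put $t=s-b$. Passing from one description to the other is a diffeomorphism
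$$H_T(v,a,b)=(\xi,\eta,t,r,s)$$
between open subsets of $T^1M\times\RR^2$ and $\Sigma^2\times\RR^3$. To find its Jacobian, put $w=-\varphi_{T+b}v\in T^1_qM$ and $L=2T+a+b$, so that $p=\gamma_w(L)$. Invariance of $\mu$, followed by polar coordinates about $q$ and then about $o$, gives
\begin{equation}\label{e=jacobian}
\begin{aligned}
d\mu(v)\,da\,db&=d\mu(w)\,dL\,db=\frac{dp\,dq\,db}{\Theta(p,q)}\\
&=\frac{\Theta(o,p)\,\Theta(o,q)}{\Theta(p,q)}\,d\xi\,d\eta\,dt\,dr\,ds.
\end{aligned}
\end{equation}

\emph{Convergence of $H_T$.} Fix $(v,a,b)\in\Lambda\times\RR^2$, and write $(\xi_T,\eta_T,t_T,r_T,s_T)$ for its image. Apply Proposition \ref{p=contract} to a subray of $\gamma_v$, with $y=o$. By part (1), the numbers $t_T=d(o,\gamma_v(T+b))-(T+b)$ have a finite limit $t$. By part (2), there is $u_0$ such that
$$d(\gamma_v(u),\gamma_{\eta_T}(u+t_T))=O(e^{-cu})\qquad(u_0\leq u\leq T+b),$$
uniformly in $T$. The segments $[o,q]$ are uniformly tame by Corollary \ref{c=stable}. So every limit point $\eta$ of $\eta_T$ is the initial vector of a tame ray that satisfies the first line of \eqref{e=coords}. There is at most one such $\eta$, so $\eta_T$ converges. In the same way $\xi_T$ and $a-r_T$ converge to limits $\xi$ and $t'$ that satisfy the second line. The two ends of $\gamma_v$ diverge from each other, so $\eta\neq-\xi$. Thus $v$ has coordinates $(\xi,\eta,t)$, and
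$$H_T(v,a,b)\to(\xi,\eta,t,a-t',b+t).$$

\emph{Convergence of $H_T^{-1}$.} Fix $(\xi,\eta,t,r,s)\in\Omega\times\RR^3$, and put $t'=t-B(\xi,\eta)$. We have $d(p,q)-2T\to r+s-B(\xi,\eta)$. So for large $T$ this point has a preimage $(v_T,a_T,s-t)$, and $a_T\to r+t'$. Apply Proposition \ref{p=contract}(2) to $\gamma_\eta$ with $y=p$, and to $\gamma_{-\xi}$ with $y=q$. For $t_0\leq u\leq T+\min(r,s)$ it gives
$$d(\gamma_{v_T}(u-t),\gamma_\eta(u))\leq e^{-cu},\qquad d(\gamma_{v_T}(r-a_T-u),\gamma_\xi(-u))\leq e^{-cu}.$$
It also shows that the points $x_T=\gamma_{v_T}(t_0-t)$ of $[p,q]$ stay in a compact ball. The segments $[x_T,p]$ and $[x_T,q]$ are uniformly tame by Corollary \ref{c=stable}. Hence every subsequence of $\varphi_{t_0-t}v_T$ has a limit point in $\Lambda$, and the same follows for $v_T$. By the two inequalities, any such limit point of $v_T$ has coordinates $(\xi,\eta,t)$. It is therefore unique, and $v_T$ converges to it.

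This proves that the coordinates give a bijection. It is Borel in both directions, being given by pointwise limits. In each of the two limits, $p$ and $q$ recede along fixed tame rays and $[p,q]$ meets a fixed compact set. By Corollary \ref{c=tripod}, the ratio in \eqref{e=jacobian} stays bounded away from $0$ and $\infty$. So Lemma \ref{l=fatou} applies both to $H_T$ and to $H_T^{-1}$. Applying it to products of null sets with $\RR^2$ finishes the proof.
\end{proof}

\subsection{The Hopf argument}

A function of $(\eta,t)$ depends only on the remote future of $v$, and a function of $(\xi,t')$ only on its remote past. The next lemma says that a function of both kinds is constant.

\begin{lemma}\label{l=hopf}
Let $F$ and $G$ be bounded measurable functions on $\Sigma\times\RR$ such that
$$F(\xi,t-B(\xi,\eta))=G(\eta,t)\quad\text{for almost every }(\xi,\eta,t).$$
Then $G$ is almost everywhere constant.
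\end{lemma}

\begin{proof}
For almost every $(\xi,\eta)$, the function $G(\eta,\cdot)\in L^\infty(\RR)$ is the translate of $F(\xi,\cdot)$ by $B(\xi,\eta)$. By Fubini's theorem, almost all of these functions are translates of a single function $f$. The periods of $f$ form a closed subgroup $\Pi$ of $\RR$. Translating from $\xi$ to $\eta'$, then to $\xi'$, then to $\eta$ and back to $\xi$, we find that
\begin{equation}\label{e=cross}
B(\xi,\eta')-B(\xi',\eta')+B(\xi',\eta)-B(\xi,\eta)\in\Pi
\end{equation}
for almost every $(\xi,\xi',\eta,\eta')$.

Choose $C$ and a compact set $E\subset\Sigma$, of positive measure and angular diameter less than $\pi/2$, such that the rays with initial vectors in $E\cup-E$ are $C$-tame. Replace $E$ by the support of Lebesgue measure restricted to $E$. Then $E$ has no isolated points, and every subset of full measure in $E^4$ is dense in $E^4$. By (B1), the relation \eqref{e=cross} holds on all of $E^4$. Take $\eta=\xi$ and $\eta'=\xi'\neq\xi$. By (B2),
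$$0<B(\xi,\xi')+B(\xi',\xi)\in\Pi.$$
This number tends to $0$ as $\xi'\to\xi$ in $E$. Hence $\Pi=\RR$, and $f$ is constant.
\end{proof}

Applied to forward and backward Birkhoff averages, the lemma already gives ergodicity. We go directly to the stronger conclusion.

\subsection{The Bernoulli property}\label{ss=bernoulli}

Let $\cA$ be a finite set, and let $\lambda$ be a shift-invariant probability measure on $\cA^\ZZ$. Let $\cF_j$ be the $\sigma$-algebra generated by the coordinates of index at least $j$. The \emph{future tail} is $\cF_\infty=\bigcap_j\cF_j$, and the \emph{past tail} is defined symmetrically. The \emph{past} of a sequence is its restriction to the indices $k\leq0$.

For two probability measures on $\cA^\ZZ$, let $\bar d_N$ be the infimum, over all couplings, of the expected proportion of indices $1\leq k\leq N$ at which the two sequences differ. The measure $\lambda$ is \emph{very weak Bernoulli} if the expectation of $\bar d_N(\lambda(\,\cdot\mid\text{past}),\lambda)$ tends to $0$ as $N\to\infty$. We quote two theorems of abstract ergodic theory.
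\begin{itemize}
\item[(E1)] (Rokhlin and Sinai \cite{RS}; see \cite[Chapter 18]{Glasner}.) For any such $\lambda$, the future tail and the past tail coincide modulo null sets.
\item[(E2)] (Ornstein \cite{Ornstein}; see also \cite{OW}.) Suppose that an automorphism of a standard probability space has an increasing sequence of finite partitions that generate the $\sigma$-algebra, and that each partition defines a very weak Bernoulli process. Then the automorphism is isomorphic to a Bernoulli shift, possibly of infinite entropy. If the entropy is finite, the alphabet can be taken finite.
\end{itemize}

\subsubsection*{The partitions}
Consider the countably many functions $f(v)=d(\gamma_v(u),\Gamma x)$ on $\Lambda/\Gamma$, where $u\in[0,1]$ is rational and $x$ lies in a countable dense subset of $M$. They separate points. Indeed, if they all agree at $v$ and $w$, then $\gamma_v(u)\in\Gamma\gamma_w(u)$ for every $u\in[0,1]$. As $\Gamma$ is countable, one element of $\Gamma$ serves for two values of $u$, and by I it maps $w$ to $v$.

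For each $f$, the sum $\sum_{k\geq1}m\{|f-a|\leq k^{-2}\}$ has finite integral over $a\in\RR$. Choose a countable dense set of values $a$ at which the sum is finite, and enumerate all the resulting sets as $\{f_i>a_i\}$, $i\geq1$. The partitions generated by the first $j$ of these sets increase with $j$. Together they separate points, so they generate the Borel $\sigma$-algebra.

Fix one of these partitions and regard it as a $\Gamma$-invariant map $P\colon\Lambda\to\cA$. Put $\partial_\epsilon P=\bigcup_{i\leq j}\{|f_i-a_i|\leq\epsilon\}$. Then:
\begin{itemize}
\item[(P1)] if $v,w\in\Lambda$, $v\notin\partial_\epsilon P$, and $d(\gamma_v(u),\gamma_w(u))\leq\epsilon$ for $0\leq u\leq1$, then $P(v)=P(w)$;
\item[(P2)] $\sum_k m(\partial_{1/k^2}P)<\infty$, and in particular $m(\partial_\epsilon P)\to0$ as $\epsilon\to0$.
\end{itemize}

From now on $v$ is a random vector, distributed by normalized Liouville measure on a Borel fundamental domain for $\Gamma$. Let $\iota(v)=(P(\varphi_kv))_{k\in\ZZ}$ be its itinerary, and let $\lambda$ be the law of $\iota(v)$. By Proposition \ref{p=product}, the coordinates $\xi$ and $\eta$ of $v$ lie in $\Lambda$ almost surely. By (P2) and the Borel-Cantelli lemma, almost surely $\varphi_{\pm k}v\notin\partial_{1/k^2}P$ for all large $k$. So (P1) and \eqref{e=coords} give
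\begin{equation}\label{e=tails}
P(\varphi_kv)=P(\varphi_{k+t}\eta),\qquad P(\varphi_{-k}v)=P(\varphi_{-k+t'}\xi)\qquad\text{for all large }k.
\end{equation}
The same reasoning shows that \eqref{e=tails} holds at $\mu$-almost every vector of $T^1M$.

\begin{lemma}\label{l=tail}
If $D\in\cF_\infty$, then $\mathbf 1_D(\iota(\varphi_t\eta))=\lambda(D)$ for almost every $(\eta,t)\in\Sigma\times\RR$.
\end{lemma}

\begin{proof}
By (E1), there is a set $D'$ in the past tail that differs from $D$ by a $\lambda$-null set. Put $G(\eta,t)=\mathbf 1_D(\iota(\varphi_t\eta))$ and $F(\xi,t')=\mathbf 1_{D'}(\iota(\varphi_{t'}\xi))$. By \eqref{e=tails}, we have $\mu$-almost everywhere
$$F(\xi,t')=\mathbf 1_{D'}(\iota(v))=\mathbf 1_D(\iota(v))=G(\eta,t).$$
By Proposition \ref{p=product}, this holds for almost every $(\xi,\eta,t)$. Lemma \ref{l=hopf} shows that $G$ is almost everywhere equal to a constant. By Proposition \ref{p=product} again, $\mathbf 1_D(\iota(v))$ equals this constant almost surely, so the constant is $\lambda(D)$.
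\end{proof}

\begin{lemma}\label{l=vwb}
The measure $\lambda$ is very weak Bernoulli.
\end{lemma}

\begin{proof}
We first claim that the conditional law of $\eta$, given the past of $\iota(v)$, is almost surely absolutely continuous. The substitution $t'=t-B(\xi,\eta)$ preserves Lebesgue measure, so $(\xi,t',\eta)$ has an absolutely continuous law. Hence the law of $\eta$ given $(\xi,t')$ is absolutely continuous. By \eqref{e=tails}, the past of $\iota(v)$ is obtained from the past of $\iota(\varphi_{t'}\xi)$ by a finite list $W$ of changes. Since $W$ takes only countably many values, the law of $\eta$ given $(\xi,t',W)$ is still absolutely continuous. The past of $\iota(v)$ is a function of $(\xi,t',W)$, so the law of $\eta$ given the past is an average of these laws. This proves the claim.

Let $s$ be uniform on $[0,\epsilon]$ and independent of $v$. The vector $\varphi_sv$ has coordinates $(\xi,\eta,t+s)$. Its law is absolutely continuous, so it satisfies \eqref{e=tails} almost surely. Condition on a typical value of the past of $\iota(v)$, and let $\lambda'$ be the conditional law of $\iota(\varphi_sv)$. By the claim and the independence of $s$, the conditional law of the pair $(\eta,t+s)$ is absolutely continuous on $\Sigma\times\RR$. So \eqref{e=tails} and Lemma \ref{l=tail} give
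$$\lambda'(D)=\lambda(D)\qquad\text{for every }D\in\cF_\infty.$$

Let $\Delta_j$ be the total variation distance between the restrictions of $\lambda'$ and $\lambda$ to $\cF_j$. The reverse martingale theorem, applied to their densities with respect to $(\lambda+\lambda')/2$, shows that $\Delta_j\to0$. There is a coupling of $\lambda'$ and $\lambda$ under which the sequences agree from index $j$ onward with probability $1-\Delta_j$. Thus $\bar d_N(\lambda',\lambda)\leq j/N+\Delta_j$ for every $j\geq1$, and so $\bar d_N(\lambda',\lambda)\to0$.

Finally, the pair $(\iota(v),\iota(\varphi_sv))$ couples $\lambda(\,\cdot\mid\text{past})$ with $\lambda'$. By (P1), the two sequences agree at index $k$ unless $\varphi_kv\in\partial_\epsilon P$. Averaging over the past, and using the triangle inequality and bounded convergence, we get
$$\limsup_{N\to\infty}\ \mathbb E\,\bar d_N\big(\lambda(\,\cdot\mid\text{past}),\lambda\big)\leq m(\partial_\epsilon P).$$
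Now let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t=criterion}]
Almost every geodesic is complete by Lemma \ref{l=complete}. By Lemma \ref{l=vwb} and (E2), the map $\varphi_1$ is isomorphic to a Bernoulli shift. The shift is nontrivial because $m$ has no atoms, so its entropy is positive. Bernoulli shifts are ergodic, and hence so is the flow.
\end{proof}

\section{Bounds on the WP metric}\label{s=wp}

Let $M=\cT$ with the WP metric, and let $\Gamma$ be the image of $\MCG$ in its isometry group. Negative curvature and assumption I are given by Theorem \ref{t=classical}(1). We now verify II and III. Constants in this section depend only on $S$.

\subsection{Comparison with the Teichm\"uller metric}
The next estimate is known; see \cite[Corollary 11]{Wol12} and \cite{BW} for sharp forms of \eqref{e=sup}. We include a short proof along the same lines.

\begin{lemma}\label{l=compare}
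For $v\in T_X\cT$ we have $\|v\|_{\Teich}=O(\ell(X)^{-1/2}\|v\|_{WP})$.
\end{lemma}

\begin{proof}
Let $\phi\in Q(X)$. In a standard cusp neighborhood $\{0<|z|<e^{-\pi}\}$ we have $\phi=f(z)\,dz^2/z$, with $f$ holomorphic across $0$, and $|\phi|=|f(z)|\,|z|\log^2|z|$. The function $r\log^2r$ increases on $(0,e^{-\pi})$. So by the maximum principle, $|\phi|$ attains its supremum at a point $x$ outside these neighborhoods.

Lift $x$ to $\tilde x$ in the hyperbolic plane, and let $r_1$ be a small universal constant. By the Margulis lemma, the deck transformations that move $\tilde x$ less than $2r_1$ lie in a cyclic group. None is parabolic, by the choice of $x$, so there are $O(1/\ell)$ of them. The disk of radius $r_1$ about $\tilde x$ therefore covers each point of $X$ at most $O(1/\ell)$ times. The mean value inequality on this disk gives
\begin{equation}\label{e=sup}
\|\phi\|_\infty^2=O(\ell^{-1}\|\phi\|_2^2).
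\end{equation}
Since $\|\phi\|_2^2\leq\|\phi\|_1\|\phi\|_\infty$, we obtain $\|\phi\|_2=O(\ell^{-1/2}\|\phi\|_1)$. The lemma is the dual inequality.
\end{proof}

\subsection{Verifying assumption II}
By Theorem \ref{t=classical}(5) and Lemma \ref{l=compare}, along any smooth path $\alpha$ we have almost everywhere
$$|(\ell^{1/2})'|\leq\ell^{1/2}\|\dot\alpha\|_{\Teich}=O(\|\dot\alpha\|_{WP}).$$
So $\rho=c_0\ell^{1/2}$ is $1$-Lipschitz for a suitable constant $c_0\in(0,1]$. The sets $\{\rho\geq r\}$ are cocompact by Theorem \ref{t=classical}(4).

There are finitely many pants decompositions up to $\MCG$. By Theorem \ref{t=classical}(2) and (3), moduli space is thus covered by finitely many Fenchel-Nielsen regions $\{0\leq\tau_i\leq\ell_i\leq L_0\}$. By the collar lemma, a sufficiently short primitive closed geodesic is simple and crosses no geodesic of length at most $L_0$, so it is one of the pants curves. Hence $1/\ell=O(\sum_i1/\ell_i)$ on each region. The function $1/\ell_i$ is integrable there, because
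$$\int_0^{L_0}\!\!\int_0^{\ell_i}\frac{d\tau_i\,d\ell_i}{\ell_i}=L_0.$$
This proves that $\rho^{-2}$ is integrable over moduli space.

\subsection{Verifying assumption III}
Here we follow \cite[\S8]{McM} and \cite[\S5]{BMW}.

\begin{lemma}\label{l=chart}
For each $X_0\in\cT$ there is a holomorphic embedding $\psi$ of the unit ball $\BB\subset\CC^{3g-3+n}$ in $\cT$, with $\psi(0)=X_0$, such that $\|D\psi(w)\|_{\Teich}\asymp|w|$ for all nonzero $w\in T\BB$.
\end{lemma}

\begin{proof}
Use the Bers embedding of Theorem \ref{t=qf}(1). About any point of norm less than $1/4$, its image contains the ball of radius $1/4$ and lies in the ball of radius $2$. Inclusions do not increase the Kobayashi metric, so at such points the Teichm\"uller norm is comparable to the ambient norm. The ambient norm is comparable to a Hermitian norm, with constants depending only on the dimension. Restrict to a small Hermitian ball and rescale.
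\end{proof}

Pull back the form $\theta$ of Theorem \ref{t=qf}(2) by the holomorphic map $(z,w)\mapsto(\psi(z),\overline{\psi(\bar w)})$. The result is a form $\sum_ja_j(z,w)\,dz_j$ on $\BB\times\BB$ with holomorphic coefficients. These are $O(1)$ by Lemma \ref{l=chart}, since $\|\theta\|_1\leq3\operatorname{area}(X)$. By Cauchy's estimates, their derivatives of order at most four at the origin are $O(1)$.

In the chart $\psi$, the WP K\"ahler form is $d\big(i\sum_ja_j(z,\bar z)\,dz_j\big)$. So the matrix $G$ of the WP metric, and its derivatives of order at most three, are $O(1)$ at $0$. Lemmas \ref{l=compare} and \ref{l=chart} give $G^{-1}(0)=O(1/\ell(X_0))$. The squared tensor norms of $R$ and $\nabla R$ are universal polynomials in these quantities. They are therefore bounded by a constant times a power of $1/\ell(X_0)$, which is assumption III.

\section{Finite entropy and the proof of Theorem \ref{t=main}}\label{s=entropy}

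Theorem \ref{t=criterion} now shows that the WP flow is ergodic and that $\varphi_1$ is Bernoulli with positive entropy. It remains to bound the entropy from above.

\begin{lemma}\label{l=count}
There is $b>0$ such that, for every compact $K\subset\cT$, the number of $\Gamma$-translates of $K$ within Teichm\"uller distance $r$ of $K$ is at most $C_Ke^{br}$, where $C_K$ does not depend on $r$.
\end{lemma}

\begin{proof}
By Lemma \ref{l=chart}, there are $r_0>0$ and $D\geq2$ such that every Teichm\"uller ball of radius $2r_0$ is covered by $D$ balls of radius $r_0$. Since $d_{\Teich}$ is a path metric, induction shows that every ball of radius $kr_0$ is covered by $D^k$ balls of radius $r_0$. Fix $X\in K$. By proper discontinuity, the number of elements of $\Gamma$ that send $X$ into a given ball of radius $r_0$ is bounded independently of the ball. The lemma follows, since $K$ has finite diameter.
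\end{proof}

\begin{proposition}\label{p=entropy}
The entropy $h(\varphi_1)$ is finite.
\end{proposition}

\begin{proof}
The number $A=1+\int\|v\|_{\Teich}\,dm(v)$ is finite, by Lemma \ref{l=compare} and assumption II. Let $P$ and the random vector $v$ be as in Section \ref{ss=bernoulli}, and fix $\epsilon>0$. Choose a compact set $K$ that contains $\gamma_v(0)$ with probability at least $1-\epsilon$. By invariance of $m$ and the ergodic theorem, for large $N$ the event
$$\gamma_v(0)\in K,\qquad\gamma_v(N)\in\Gamma K,\qquad d_{\Teich}(\gamma_v(0),\gamma_v(N))\leq AN$$
has probability at least $1-3\epsilon$.

Cover $K$ by finitely many Borel subsets of WP diameter less than $\epsilon$, and call their $\Gamma$-translates cells. On the event above, let $Y$ be the first pair of cells, in some enumeration, that contain $\gamma_v(0)$ and $\gamma_v(N)$ respectively. Off the event, give $Y$ one extra value. By Lemma \ref{l=count}, $Y$ takes $O(e^{bAN})$ values, with a constant independent of $N$.

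By convexity, two geodesics with the same pair of cells stay within $\epsilon$ of each other throughout $[0,N]$. Choose a representative $w\in\Lambda$ for each pair that occurs, and use $P(\varphi_kw)$ as a guess for $P(\varphi_kv)$. By (P1), for $0\leq k<N$ the guess fails with probability at most $\epsilon'=3\epsilon+m(\partial_\epsilon P)$. Fano's inequality bounds the conditional Shannon entropy:
$$H(P(\varphi_kv)\mid Y)\leq\log2+\epsilon'\log|\cA|.$$
Hence
$$H\big(P(v),\dots,P(\varphi_{N-1}v)\big)\leq bAN+O(1)+N\big(\log2+\epsilon'\log|\cA|\big).$$
Divide by $N$, let $N\to\infty$, and then let $\epsilon\to0$. This gives $h(\varphi_1,P)\leq bA+\log2$. The bound does not depend on $P$, and the partitions increase to the full $\sigma$-algebra. So $h(\varphi_1)\leq bA+\log2$.
\end{proof}

By the last assertion of (E2), the map $\varphi_1$ is isomorphic to a Bernoulli shift on finitely many symbols. Theorem \ref{t=main} is proved. \qed

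\begin{thebibliography}{99}

\bibitem{Anosov} D. V. Anosov, \emph{Geodesic flows on closed Riemannian manifolds of negative curvature}, Trudy Mat. Inst. Steklov. \textbf{90} (1967).

\bibitem{AS} D. V. Anosov and Ya. G. Sinai, \emph{Some smooth ergodic systems}, Russian Math. Surveys \textbf{22} (1967), no. 5, 103--167.

\bibitem{Babillot} M. Babillot, \emph{On the mixing property for hyperbolic systems}, Israel J. Math. \textbf{129} (2002), 61--76.

\bibitem{BW} M. Bridgeman and Y. Wu, \emph{Uniform bounds on harmonic Beltrami differentials and Weil-Petersson curvatures}, arXiv:1908.02535.

\bibitem{BMM} J. Brock, H. Masur and Y. Minsky, \emph{Asymptotics of Weil-Petersson geodesics I: ending laminations, recurrence, and flows}, Geom. Funct. Anal. \textbf{19} (2010), 1229--1257.

\bibitem{BMW} K. Burns, H. Masur and A. Wilkinson, \emph{The Weil-Petersson geodesic flow is ergodic}, Ann. of Math. \textbf{175} (2012), 835--908.

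\bibitem{Buser} P. Buser, \emph{Geometry and Spectra of Compact Riemann Surfaces}, Birkh\"auser, 1992.

\bibitem{GY} I. M. Gel'fand and A. M. Yaglom, \emph{Integration in functional spaces and its applications in quantum physics}, J. Math. Phys. \textbf{1} (1960), 48--69.

\bibitem{Glasner} E. Glasner, \emph{Ergodic Theory via Joinings}, Amer. Math. Soc., 2003.

\bibitem{Ham} U. Hamenst\"adt, \emph{Teichm\"uller flow and Weil-Petersson flow}, arXiv:1505.01113.

\bibitem{Hopf} E. Hopf, \emph{Statistik der geod\"atischen Linien in Mannigfaltigkeiten negativer Kr\"ummung}, Ber. Verh. S\"achs. Akad. Wiss. Leipzig \textbf{91} (1939), 261--304.

\bibitem{Katok} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES \textbf{51} (1980), 137--173.

\bibitem{KB} A. Katok, with K. Burns, \emph{Infinitesimal Lyapunov functions, invariant cone families and stochastic properties of smooth dynamical systems}, Ergodic Theory Dynam. Systems \textbf{14} (1994), 757--785.

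\bibitem{KS} A. Katok and J.-M. Strelcyn, with F. Ledrappier and F. Przytycki, \emph{Invariant Manifolds, Entropy and Billiards; Smooth Maps with Singularities}, Lecture Notes in Math. 1222, Springer, 1986.

\bibitem{Ledrappier} F. Ledrappier, \emph{Sur la condition de Bernoulli faible et ses applications}, in Th\'eorie ergodique, Lecture Notes in Math. 532, Springer, 1976, 152--159.

\bibitem{Matheus} C. Matheus, \emph{Lecture notes on the dynamics of the Weil-Petersson flow}, arXiv:1601.00690.

\bibitem{McM} C. T. McMullen, \emph{The moduli space of Riemann surfaces is K\"ahler hyperbolic}, Ann. of Math. \textbf{151} (2000), 327--357.

\bibitem{Ornstein} D. S. Ornstein, \emph{Ergodic Theory, Randomness, and Dynamical Systems}, Yale Univ. Press, 1974.

\bibitem{OW} D. S. Ornstein and B. Weiss, \emph{Geodesic flows are Bernoullian}, Israel J. Math. \textbf{14} (1973), 184--198.

\bibitem{Otal} J.-P. Otal, \emph{Sur la g\'eom\'etrie symplectique de l'espace des g\'eod\'esiques d'une vari\'et\'e \`a courbure n\'egative}, Rev. Mat. Iberoamericana \textbf{8} (1992), 441--456.

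\bibitem{PPS} F. Paulin, M. Pollicott and B. Schapira, \emph{Equilibrium states in negative curvature}, Ast\'erisque \textbf{373} (2015).

\bibitem{PW} M. Pollicott and H. Weiss, \emph{Ergodicity of the geodesic flow on non-complete negatively curved surfaces}, Asian J. Math. \textbf{13} (2009), 405--419.

\bibitem{PWW} M. Pollicott, H. Weiss and S. A. Wolpert, \emph{Topological dynamics of the Weil-Petersson geodesic flow}, Adv. Math. \textbf{223} (2010), 1225--1235.

\bibitem{RS} V. A. Rokhlin and Ya. G. Sinai, \emph{Construction and properties of invariant measurable partitions}, Dokl. Akad. Nauk SSSR \textbf{141} (1961), 1038--1041.

\bibitem{Tromba} A. J. Tromba, \emph{On a natural algebraic affine connection on the space of almost complex structures and the curvature of Teichm\"uller space with respect to its Weil-Petersson metric}, Manuscripta Math. \textbf{56} (1986), 475--497.

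\bibitem{Wol85} S. A. Wolpert, \emph{On the Weil-Petersson geometry of the moduli space of curves}, Amer. J. Math. \textbf{107} (1985), 969--997.

\bibitem{Wol86} S. A. Wolpert, \emph{Chern forms and the Riemann tensor for the moduli space of curves}, Invent. Math. \textbf{85} (1986), 119--145.

\bibitem{Wol87} S. A. Wolpert, \emph{Geodesic length functions and the Nielsen problem}, J. Differential Geom. \textbf{25} (1987), 275--296.

\bibitem{WolBook} S. A. Wolpert, \emph{Families of Riemann Surfaces and Weil-Petersson Geometry}, CBMS Regional Conf. Ser. in Math. 113, Amer. Math. Soc., 2010.

\bibitem{Wol12} S. A. Wolpert, \emph{Geodesic-length functions and the Weil-Petersson curvature tensor}, J. Differential Geom. \textbf{91} (2012), 321--359.

\end{thebibliography}

\end{document}
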